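# The Optimal Exponent for Containment of Quantified Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Madelaine and Martin showed that, for finite structures $\mathcal A$ and $\mathcal B$, the containment $\mathrm{QCSP}(\mathcal A)\subseteq\mathrm{QCSP}(\mathcal B)$ holds exactly when $\mathcal B$ is a homomorphic image of $\mathcal A^r$ for $r=|A|^{|B|}$. The lower bound they gave for $r$ is $|A|$.

Firstly, we determine the optimal exponent. It is exactly $|A|^{|B|-1}$, for all sizes $|A|,|B|\ge 2$, already over the fixed signature of two 4-ary relations. This statement fails for every signature of arity at most three.

Secondly, we treat graphs. For each fixed $|A|\geq 3$ their optimal exponent is $|A|^{|B|-\Theta(\log|B|)}$, and the lower bound holds with $\mathcal A$ a clique. In particular, there are graphs on $m$ vertices that are images of powers of the triangle, but only of powers with exponent at least $3^{m-O(\log m)}$. For every signature and every fixed $|A|\ge2$, we show that the optimal exponent is either $\Theta(\log|B|)$ or $|A|^{|B|-O(\log|B|)}$, and we say which.

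## 1. Introduction

The *constraint satisfaction problem* $\mathrm{CSP}(\mathcal A)$ asks whether a given primitive positive sentence holds in the structure $\mathcal A$. Comparing two such problems is straightforward: for finite structures, $\mathrm{CSP}(\mathcal A)\subseteq\mathrm{CSP}(\mathcal B)$ holds precisely when there is a homomorphism from $\mathcal A$ to $\mathcal B$ [4]. If universal quantifiers are also allowed, one obtains the *positive Horn* sentences and the *quantified constraint satisfaction problem* $\mathrm{QCSP}(\mathcal A)$.

For the QCSP, direct powers enter the comparison. Keisler [9] characterised containment by surjective homomorphisms from an infinite power of $\mathcal A$. Chen, Madelaine and Martin [6] proved that the finite exponent $|A|^{|B|}$ suffices when both structures are finite, which makes containment decidable. They also gave examples with $|B|=2$ that require exponent $|A|$. This left open whether the exponent has to grow exponentially with $|B|$.

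We close the gap. The exponent $|A|^{|B|-1}$ always suffices, and for each pair of sizes there are structures for which no smaller exponent does. The improvement to the upper bound is a short observation, and the substance is in the lower bound. Our examples have two 4-ary relations, and $\mathcal A$ does not depend on the size of $\mathcal B$. We also show that ternary relations, however many are allowed, cannot attain the bound for all sizes.

We then ask how much of this survives in small arity. For graphs the bound $|A|^{|B|-1}$ is not attained once $|B|$ is large, but the loss is only a factor polynomial in $|B|$, even when $\mathcal A$ is the triangle. The graphs that we build have $k$ vertices whose preimages must be completely independent, and only $O(\log k)$ further vertices to enforce this. The same construction applies to the Boolean 1-in-3 relation. With a logarithmic upper bound in the remaining cases, this classifies the growth of the exponent for every signature.

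After the preliminaries, Section 3 establishes the exact exponent. Section 4 deals with graphs and with arbitrary signatures, and Section 5 lists what remains open.

**Related work.** A lower bound of $|A|$, with $|B|=|A|+1$, is due to Madelaine and Martin [10]. We know of no earlier lower bound that is superlinear in the sizes of the structures. Chen and Müller [7] studied positive Horn preservation for $\omega$-categorical structures, and Bova and Mogavero [2] placed the entailment problem of [6] in NP.

Our Lemma 3.2 refines the product construction of [6]. Lemma 4.3 uses generating sets of powers, a standard tool for the QCSP [3, 5, 11]. The arguments in Section 4 that recover individual coordinates from a homomorphism are in the spirit of Greenwell and Lovász's work on colourings of products of cliques [8].

## 2. Global Preliminaries

Throughout, $\sigma$ is a finite non-empty relational signature, and structures are finite and non-empty. A *graph* is undirected and loopless. We write $[k]=\{1,\dots,k\}$ and $\mathbb Z_n=\{0,\dots,n-1\}$, and $\log$ is to base two.

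A positive Horn sentence is built from atoms, including equalities, using $\forall$, $\exists$ and $\wedge$. We regard $\mathrm{QCSP}(\mathcal A)$ as the set of such sentences true in $\mathcal A$, and $\Pi_2\text{-}\mathrm{CSP}(\mathcal A)$ as the subset with quantifier prefix $\forall^*\exists^*$.

The elements of a power $\mathcal A^\Lambda$ are maps $\Lambda\to A$. We call them *vectors* and call the elements of $\Lambda$ *coordinates*. Relations hold coordinatewise. For any map $\pi:\Lambda\to\Lambda'$, the map $x\mapsto x\circ\pi$ is a homomorphism $\mathcal A^{\Lambda'}\to\mathcal A^\Lambda$. The symbol $\twoheadrightarrow$ denotes a surjective homomorphism, or the existence of one.

**Theorem 2.1** ([6]). *For finite $\sigma$-structures $\mathcal A$ and $\mathcal B$, the following are equivalent: $\mathcal A^{|A|^{|B|}}\twoheadrightarrow\mathcal B$; $\mathcal A^r\twoheadrightarrow\mathcal B$ for some finite $r\geq1$; $\mathrm{QCSP}(\mathcal A)\subseteq\mathrm{QCSP}(\mathcal B)$; and $\Pi_2\text{-}\mathrm{CSP}(\mathcal A)\subseteq\Pi_2\text{-}\mathrm{CSP}(\mathcal B)$.*

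When these conditions hold, let $e(\mathcal A,\mathcal B)$ be the least $r\ge1$ with $\mathcal A^r\twoheadrightarrow\mathcal B$. Every larger exponent also works. The *optimal exponent* $\rho_\sigma(n,m)$ is the maximum of $e(\mathcal A,\mathcal B)$ over all such pairs with $|A|=n$ and $|B|=m$.

All our lower bounds have the same form. We colour the vectors of some power $\mathcal A^\Lambda$ by a map $f$ and take $\mathcal B$ to be the *image* of $f$. Its elements are the colours used, and its relations are the images of the relations of $\mathcal A^\Lambda$. Thus $\mathcal A^\Lambda\twoheadrightarrow\mathcal B$.

Suppose that $g:\mathcal A^s\twoheadrightarrow\mathcal B$ is any surjective homomorphism. A *witness* of $x\in A^s$ is a vector $\tilde x\in A^\Lambda$ with $f(\tilde x)=g(x)$. Two facts are immediate from the definitions:

- Every tuple in a relation of $\mathcal A^s$ has a tuple of witnesses in the same relation of $\mathcal A^\Lambda$.
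- Every vector of $A^\Lambda$ is a witness of some vector of $A^s$.

A property of vectors of $A^\Lambda$ is *visible* if it depends only on the colour. A visible property holds for all witnesses of $x$ or for none.

## 3. The Exponent for QCSP Model Containment

**Theorem 3.1.** *For finite $\sigma$-structures $\mathcal A$ and $\mathcal B$, the following are equivalent.*

I. $\mathcal A^{|A|^{|B|-1}}\twoheadrightarrow\mathcal B$.

II. $\mathrm{QCSP}(\mathcal A)\subseteq\mathrm{QCSP}(\mathcal B)$.

III. $\Pi_2\text{-}\mathrm{CSP}(\mathcal A)\subseteq\Pi_2\text{-}\mathrm{CSP}(\mathcal B)$.

*If $\sigma$ contains two symbols of arity at least four, or one of arity at least eight, then*
$$\rho_\sigma(n,m)=n^{m-1}\qquad\text{for all } n,m\ge2 .$$

### 3.1. The upper bound

The *columns* of $u_1,\dots,u_l\in A^r$ are the tuples $(u_1(p),\dots,u_l(p))$ for $p\in[r]$.

**Lemma 3.2.** *Let $f:\mathcal A^r\twoheadrightarrow\mathcal B$. Suppose that each element of $B$ is the image of a constant vector or of one of $u_1,\dots,u_l$. Then $e(\mathcal A,\mathcal B)$ is at most the number of distinct columns of $u_1,\dots,u_l$. In particular, $e(\mathcal A,\mathcal B)\le|A|^{|B|-1}$.*

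*Proof.* Let $\Lambda$ be the set of columns, and let $\pi:[r]\to\Lambda$ send each coordinate to its column. The image of the homomorphism $x\mapsto x\circ\pi$ contains each $u_i$ and each constant vector, so its composite with $f$ is surjective. At least one element of $B$ is the image of a constant vector, so we may always take $l=|B|-1$. ∎

### 3.2. The lower bound

Let $\mathcal A_n$ have domain $\mathbb Z_n$, with addition modulo $n$ and the order $0<1<\dots<n-1$ used to define its two relations:
$$
\begin{aligned}
R_1&=\{(v,u,u',z): (v=0\text{ and }z=u')\text{ or }(v\ne0\text{ and }z=u)\},\\
R_2&=\{(u,u',z,z'): u<u'\text{ or }(u=u'\text{ and }z'=z+1)\}.
\end{aligned}
$$
The first relation lets us define vectors by cases. The second lets us discard coordinates.

**Proposition 3.3.** *For all $n,m\geq2$ there is a structure $\mathcal B$ with $m$ elements such that $e(\mathcal A_n,\mathcal B)=n^{m-1}$.*

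*Proof.* Put $k=m-1$ and $\Omega=\mathbb Z_n^k$. For $i\in[k]$, let $C_i$ consist of the vectors $\Omega\to\mathbb Z_n$ of the form
$$\omega\mapsto\omega_i+h(\omega_1,\dots,\omega_{i-1}),$$
where $h$ is an arbitrary function (a constant if $i=1$). These sets are non-empty and pairwise disjoint, and they contain no constant vector. Give the members of $C_i$ colour $i$, and give all other vectors colour $0$. Let $\mathcal B$ be the image of this colouring.

Take $g:\mathcal A_n^s\twoheadrightarrow\mathcal B$ with $s$ least, and choose $x_1,\dots,x_k$ with $g(x_i)=i$. Since $s\le|\Omega|=n^k$, it suffices to show that every tuple of $\mathbb Z_n^k$ is a column of $x_1,\dots,x_k$.

*Claim 1. If $(u,u',z,z')\in R_2$ and $g(u)=g(u')\ne0$, then $g(z)=g(z')$.*

Take a tuple of witnesses $(\tilde u,\tilde u',\tilde z,\tilde z')$ in $R_2$. Then $\tilde u\le\tilde u'$ pointwise. Both vectors lie in some $C_i$, so both take each value exactly $n^{k-1}$ times. Hence $\tilde u=\tilde u'$, and so $\tilde z'=\tilde z+1$. Adding $1$ preserves colours, which proves the claim.

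Taking $u=u'=x_1$ gives $g(z+1)=g(z)$ for every $z$.

*Claim 2. For all $0\le j<i\le k$ and $h:\mathbb Z_n^j\to\mathbb Z_n$, we have $g(x_i+h(x_1,\dots,x_j))=i$.*

We use induction on $j$. The case $j=0$ has just been shown. Let $j\ge1$. By induction, each vector
$$u_c=x_i+h(x_1,\dots,x_{j-1},c)\qquad(c\in\mathbb Z_n)$$
is sent to $i$. Put $z_0=u_0$. For $c=1,\dots,n-1$, let $z_c$ agree with $u_c$ where $x_j=c$, and with $z_{c-1}$ elsewhere. Then $(x_j-c,\,z_{c-1},\,u_c,\,z_c)\in R_1$ and $g(x_j-c)=j$.

Suppose that $g(z_{c-1})=i$, and take a tuple of witnesses in $R_1$. Its first three entries lie in $C_j$, $C_i$ and $C_i$. The first entry depends only on $\omega_1,\dots,\omega_{i-1}$, so the fourth lies in $C_i$. Thus $g(z_c)=i$. As $z_{n-1}=x_i+h(x_1,\dots,x_j)$, the claim follows.

Now suppose that some tuple is not a column. Choose $i$ least such that some $(c_1,\dots,c_i)$ is not a column of $x_1,\dots,x_i$. The set
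$$Y=\{p\in[s]:x_j(p)=c_j\text{ for all }j<i\}$$
is then non-empty, and $u=x_i+(n-1-c_i)$ never takes the value $n-1$ on $Y$. Obtain $u'$ from $u$ by adding $1$ on $Y$. Then $u<u'$ on $Y$ and $u=u'$ elsewhere. By Claim 2, $g(u)=g(u')=i$.

If $z$ and $z'$ agree outside $Y$, then $(u,u',z,z'+1)\in R_2$. Claim 1 gives $g(z)=g(z'+1)=g(z')$. So $g$ does not depend on the coordinates in $Y$. Since $g$ is not constant, there is a coordinate outside $Y$. Copying that coordinate into all positions of $Y$, and then applying $g$, gives $\mathcal A_n^{s-|Y|}\twoheadrightarrow\mathcal B$. This contradicts the choice of $s$. ∎

*Proof of Theorem 3.1.* The equivalences and the bound $\rho_\sigma(n,m)\le n^{m-1}$ follow from Theorem 2.1 and Lemma 3.2. For the lower bound, use Proposition 3.3. In both structures, pad the relations to the required arities by repeating their last argument, and interpret any further symbols as empty. This does not change the homomorphisms.

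With a single symbol of arity at least eight, first replace $R_1$ and $R_2$ by $R_1\times R_2$ in both structures. Both relations are non-empty in $\mathcal A_n^s$, so a map preserves their product exactly when it preserves each of them. ∎

### 3.3. Arity four is needed

**Proposition 3.4.** *There is an $m_0$ such that $\rho_\sigma(2,m)<2^{m-1}$ whenever $m\ge m_0$ and all symbols of $\sigma$ have arity at most three.*

*Proof.* Let $A=\mathbb F_2$, let $k=m-1$ be large, and suppose that $e(\mathcal A,\mathcal B)=2^k$. Take $f:\mathcal A^{2^k}\twoheadrightarrow\mathcal B$. Name the elements of $B$ as $0,\dots,k$, with $0$ the image of the zero vector.

By Lemma 3.2, every choice of vectors $u_i\in f^{-1}(i)$, for $i\in[k]$, has all $2^k$ possible columns. Hence every vector outside $f^{-1}(0)$ is *balanced*, meaning that it takes both values equally often. Fix one such choice and identify each coordinate with its column, so that the $u_i$ become the coordinate functions on $\mathbb F_2^k$.

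Let $\Lambda=\mathbb F_2^k\setminus\{0\}$. Call $x\in A^\Lambda$ *affine* if it extends to an affine function $\hat x$ on $\mathbb F_2^k$. This extension is unique. Set $g(x)=f(\hat x)$ for affine $x$, and $g(x)=0$ otherwise. The map $g$ is onto $B$. We show that it is a homomorphism, which is a contradiction.

Let $(x_1,\dots,x_l)$ lie in a relation $R$ of $\mathcal A^\Lambda$, where $l\le3$. Partition $\mathbb F_2^k$ into *cells* according to the values of $\hat x_i$ for the affine entries $x_i$. Each cell has at least $2^{k-3}$ points. Independently for each $p\in\mathbb F_2^k$, choose $(y_1(p),\dots,y_l(p))$ uniformly from the set
$$\{(x_1(p'),\dots,x_l(p')) : p'\ne0\text{ lies in the cell of }p\}.$$
Then $(y_1,\dots,y_l)\in R$, and $y_i=\hat x_i$ whenever $x_i$ is affine. For an entry $x_i$ that is not affine, there are two cases.

- If $x_i$ is constant on the non-zero points of each cell, then $y_i$ extends $x_i$ and is a function of at most two affine functions. As $y_i$ is not affine, it has density $1/4$ or $3/4$, so it is unbalanced.
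- Otherwise, the values of $y_i$ on some cell are at least $2^{k-3}$ independent Bernoulli variables with a common parameter in $[1/8,7/8]$. The probability that $y_i$ is balanced is then $O(2^{-k/2})$.

For large $k$, some outcome therefore makes $y_i$ unbalanced for all non-affine $x_i$. For that outcome $f(y_i)=g(x_i)$ for every $i$, and so $(g(x_1),\dots,g(x_l))\in R^{\mathcal B}$. ∎

## 4. Graphs and Arbitrary Signatures

Let $\mathcal K_n$ be the clique on $\mathbb Z_n$. In this section $|A|$ is fixed, and constants may depend on it.

**Theorem 4.1.** *For each $n\ge3$ there are $c_1,c_2>0$ such that the following hold for all sufficiently large $m$.*

(i) *If $\mathcal A$ and $\mathcal B$ are graphs on $n$ and $m$ vertices with $\mathrm{QCSP}(\mathcal A)\subseteq\mathrm{QCSP}(\mathcal B)$, then $e(\mathcal A,\mathcal B)\le n^{m-c_1\log m}$.*

(ii) *There is a graph $\mathcal B$ on $m$ vertices with $\mathrm{QCSP}(\mathcal K_n)\subseteq\mathrm{QCSP}(\mathcal B)$ and $e(\mathcal K_n,\mathcal B)\ge n^{m-c_2\log m}$.*

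**Theorem 4.2.** *Fix $\sigma$ and $n\geq2$, and let $m\to\infty$. If all symbols of $\sigma$ are unary, or if $n=2$ and all symbols have arity at most two, then $\rho_\sigma(n,m)=\Theta(\log m)$. In every other case,*
$$n^{m-O(\log m)}\le\rho_\sigma(n,m)\le n^{m-1}.$$

### 4.1. Upper bounds

*Proof of Theorem 4.1(i).* Take $f:\mathcal A^r\twoheadrightarrow\mathcal B$. Deleting the edges of $\mathcal B$ that are not images of edges cannot decrease $e(\mathcal A,\mathcal B)$, so assume there are none. Fix a maximal matching of $\mathcal B$, with $\mu$ edges.

Choose preimages of all vertices of $\mathcal B$, taking adjacent preimages for the two ends of each matching edge. Adjacent vectors differ in every coordinate, so Lemma 3.2 gives
$$e(\mathcal A,\mathcal B)\le(n^2-n)^\mu\, n^{m-2\mu}=n^m(1-1/n)^\mu .$$
This suffices if $\mu>\frac14\log m$.

Suppose that $\mu\le\frac14\log m$. The unmatched vertices form an independent set and have at most $4^\mu$ distinct neighbourhoods. Identifying unmatched vertices that have the same neighbourhood gives an image $\mathcal B_0$ with at most $2\mu+4^\mu\le2\sqrt m$ vertices. By Lemma 3.2, $e(\mathcal A,\mathcal B_0)\le n^{2\sqrt m}$.

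After adding $\lceil\log m\rceil$ dummy coordinates, each vertex of $\mathcal B_0$ has at least $m$ preimages. These can be distributed arbitrarily among the vertices of $\mathcal B$ that it represents. Hence $e(\mathcal A,\mathcal B)\le n^{2\sqrt m}+\lceil\log m\rceil$, which also suffices. ∎

A *polymorphism* of $\mathcal A$ is a homomorphism $\mathcal A^d\to\mathcal A$. A ternary operation is a *majority* operation if it returns $a$ whenever at least two of its arguments equal $a$.

**Lemma 4.3.** *Suppose that $\mathrm{QCSP}(\mathcal A)\subseteq\mathrm{QCSP}(\mathcal B)$, with $|A|=n\geq 2$ and $|B|=m\geq2$. If $d\geq1$ tuples generate $A^m$ under the polymorphisms of $\mathcal A$, then $e(\mathcal A,\mathcal B)\le d$. If $\mathcal A$ has a majority polymorphism, one can take $d=\lceil2n^2\ln(nm)\rceil$.*

*Proof.* Take $f:\mathcal A^r\twoheadrightarrow\mathcal B$ and preimages $u_1,\dots,u_m$ of the elements of $B$. For each $p\in[r]$, the $p$th column of these vectors is obtained by applying a $d$-ary polymorphism $t_p$ to the generating tuples. So $(t_1,\dots,t_r):\mathcal A^d\to\mathcal A^r$ is a homomorphism whose image contains every $u_i$. Compose it with $f$.

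By the Baker–Pixley theorem [1], a subset of $A^m$ closed under a majority operation is determined by its projections to pairs of coordinates. It is therefore enough to find $d$ tuples for which all these projections are $A^2$. Random tuples fail with probability at most $\binom m2n^2\exp(-d/n^2)<1$. ∎

### 4.2. Systems and their shadows

The lower bounds come from a problem about set families, which we now describe.

An *upset* on a finite set $\Omega$ is a family $\mathsf U$ of subsets of $\Omega$ that is closed under supersets. The *dual* of a family is $\mathsf U^*=\{X:\Omega\setminus X\notin\mathsf U\}$. The dual of an upset is an upset, and $\mathsf U^{**}=\mathsf U$. In what follows, a partition may have empty parts.

**Definition 4.4.** A *$q$-system* on a non-empty set $\Omega$ consists of finitely many *tests* and *generators*. A test is a set of upsets on $\Omega$ that is closed under duals. A generator is a vector $\Omega\to\mathbb Z_q$.

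A *shadow* of the system on a finite set $S$ assigns an upset $\mathsf U'$ on $S$ to each upset $\mathsf U$ that occurs in a test, and a vector $x':S\to\mathbb Z_q$ to each generator $x$, subject to the following conditions.

- **(S1)** $(\mathsf U^*)'=(\mathsf U')^*$.
- **(S2)** If $x^{-1}(a)\in\mathsf U$, then $x'^{-1}(a)\in\mathsf U'$.
- **(S3)** For each test $\Theta$ and each partition $(W_0,W_1,W_2)$ of $S$, there is a partition $(\tilde W_0,\tilde W_1,\tilde W_2)$ of $\Omega$ such that $W_a=\emptyset$ implies $\tilde W_a=\emptyset$, and $\tilde W_a\in\mathsf U$ implies $W_a\in\mathsf U'$ for all $\mathsf U\in\Theta$.

**Lemma 4.5.** *Fix a shadow on $S$ and a test $\Theta$.*

(a) *For each $X\subseteq S$ there is $\tilde X\subseteq\Omega$ such that $X\in\mathsf U'\iff\tilde X\in\mathsf U$ for all $\mathsf U\in\Theta$.*

(b) *For all $X_0,X_1\subseteq S$ there are $\tilde X_0,\tilde X_1\subseteq\Omega$ such that, for all $\mathsf U\in\Theta$ and $\varepsilon\in\{0,1\}$,*
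$$X_\varepsilon\in\mathsf U'\ \Rightarrow\ \tilde X_\varepsilon\in\mathsf U\qquad\text{and}\qquad\tilde X_0\cap\tilde X_1\in\mathsf U\ \Rightarrow\ X_0\cap X_1\in\mathsf U'.$$

*Proof.* Applying (S3) to $\mathsf U^*$ and using (S1), we see that $S\setminus W_a\in\mathsf U'$ implies $\Omega\setminus\tilde W_a\in\mathsf U$.

For (a), use the partition $(X,S\setminus X,\emptyset)$ and put $\tilde X=\tilde W_0=\Omega\setminus\tilde W_1$.

For (b), use the partition $(X_0\cap X_1,\,S\setminus X_0,\,X_0\setminus X_1)$ and put $\tilde X_0=\Omega\setminus\tilde W_1$ and $\tilde X_1=\Omega\setminus\tilde W_2$. Then $\tilde X_0\cap\tilde X_1=\tilde W_0$, while $X_0=S\setminus W_1$ and $X_1\subseteq S\setminus W_2$. ∎

### 4.3. A small system whose shadows are large

We want to force $k$ generators to be independent with only $\lceil\log k\rceil$ tests. To do so we intersect their level sets along a binary tree. Each generator carries its own index, written in binary on additional coordinates, and this allows one test to serve a whole level of the tree.

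**Proposition 4.6.** *For all $q,k\ge2$ there is a $q$-system with $k+2$ generators and $\lceil\log k\rceil$ tests, each of size $O(q^2)$, on a set of size at least $q^k$, such that every shadow has $|S|\ge q^k$.*

*Proof.* Let $t=\lceil\log k\rceil$, choose $I\subseteq\{0,1\}^t$ of size $k$, and put $M=\mathbb Z_q^I$. For a binary word $u$ of length at most $t$, let $I_u$ be the set of words in $I$ that begin with $u$. A *$u$-cube* is a subset of $M$ obtained by fixing the values of the coordinates in $I_u$.

A *region* is a pair $\gamma=(\varepsilon,a)\in\{0,1\}\times\mathbb Z_q$, and its *side* is $\varepsilon$. Let $T$ be the set of triples $(\gamma,j,b)$, where $\gamma$ is a region, $j\in[t]$ and $b\in\{0,1\}$. The side of such a triple is the side of $\gamma$. Put $\Omega=M\sqcup T$ and
$$\mathrm{code}(u,\gamma)=\{(\gamma,j,u_j):j\le|u|\}.$$

For each $i\in I$ there is a generator $x_i$. On $M$ it is given by $x_i(\omega)=\omega_i$. At $((\varepsilon,a),j,b)\in T$ its value is $a$ if $b=i_j$, and $a+1$ otherwise. The two remaining generators are the indicator function of $M$ and the indicator function of the triples on side $0$.

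For $\tau\in T$, for $0\le d\le t$, and for regions $\gamma,\delta$, define upsets on $\Omega$ as follows:

- $X\in\mathsf D_\tau$ if $\tau\in X$.
- $X\in\mathsf F_{d,\gamma}$ if $X$ contains every $(\gamma,j,b)$ with $j\le d$.
- $X\in\mathsf C_{d,\gamma,\delta}$ if $X$ contains both $(\gamma,j,b)$ and $(\delta,j,1-b)$ for some $j\le d$ and some $b$.
- $X\in\mathsf Q_{d,\gamma}$ if $X\supseteq\mathrm{code}(u,\gamma)\cup C$ for some $u\in\{0,1\}^d$ and some $u$-cube $C$.

For $d\in[t]$, the test $\Theta_d$ contains all the $\mathsf D_{(\gamma,d,b)}$, all the upsets $\mathsf F,\mathsf C,\mathsf Q$ with first index $d-1$ or $d$, and the duals of these. Now fix a shadow on $S$.

*Locating $T$ in $S$.* Each $\mathsf D_\tau$ is self-dual and closed under intersection. By (S1) and Lemma 4.5(b), so is $\mathsf D_\tau'$. It is therefore an ultrafilter on the finite set $S$, and consists of the sets containing some point $p_\tau$.

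By (S2), $x'(p_\tau)=x(\tau)$ for every generator $x$. In particular, $p_\tau\ne p_{\tau'}$ when $\tau$ and $\tau'$ are on different sides. Put $P=\{p_\tau:\tau\in T\}$, and for $X\subseteq S$ put $\mathrm{tr}(X)=\{\tau:p_\tau\in X\}$. Then
$$X\in\mathsf F_{d,\gamma}'\iff\mathrm{tr}(X)\in\mathsf F_{d,\gamma},\qquad X\in\mathsf C_{d,\gamma,\delta}'\iff\mathrm{tr}(X)\in\mathsf C_{d,\gamma,\delta}.\tag{1}$$
This follows from Lemma 4.5(a) by induction on $d$. For $d=0$ these upsets contain all sets or none. For $d\geq1$ each is a Boolean combination of its predecessor and the $\mathsf D_{(\cdot,d,\cdot)}$, and all of these lie in $\Theta_d$.

*Climbing the tree.* Fix $(a_i)_{i\in I}\in\mathbb Z_q^I$ and put $Y_u=\bigcap_{i\in I_u}x_i'^{-1}(a_i)$. We prove the following statement by downward induction on $|u|$.

> If $I_u\ne\emptyset$, then for each side there are a region $\gamma$ on that side and a set $X\in\mathsf Q'_{|u|,\gamma}$ such that $X\subseteq Y_u\cup P$ and $\mathrm{tr}(X)$ contains no $(\gamma,j,1-u_j)$ with $j\le|u|$.

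If $u=i\in I$ and the side is $\varepsilon$, take $\gamma=(\varepsilon,a_i)$ and $X=x_i'^{-1}(a_i)$. The statement follows from (S2) and the definition of $x_i$.

Let $|u|=d-1<t$. For any word $v$ of this length and any bit $b$, every $vb$-cube contains a $v$-cube. So $\mathsf Q_{d,\gamma}\subseteq\mathsf Q_{d-1,\gamma}$, and Lemma 4.5(a) gives the same inclusion in the shadow. This settles the case in which one of $I_{u0}$ and $I_{u1}$ is empty.

Otherwise, take $\gamma_0,X_0$ for the word $u0$ and side $0$, and $\gamma_1,X_1$ for the word $u1$ and side $1$. Add to $X_0$ all points $p_\tau$ with $\tau$ on side $1$, and add to $X_1$ all those with $\tau$ on side $0$. Both sets keep their stated properties. By (1), we now also have $X_0\in\mathsf F'_{d,\gamma_1}$ and $X_1\in\mathsf F'_{d,\gamma_0}$.

Put $X=X_0\cap X_1$. Then $X\subseteq Y_u\cup P$, and $\mathrm{tr}(X)$ satisfies the required condition for both $\gamma_0$ and $\gamma_1$. Moreover, $X$ belongs to none of
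$$\mathsf C'_{d-1,\gamma_0,\gamma_1},\qquad\mathsf D'_{(\gamma_0,d,1)},\qquad\mathsf D'_{(\gamma_1,d,0)}.\tag{2}$$

Apply Lemma 4.5(b) with the test $\Theta_d$, and put $\tilde X=\tilde X_0\cap\tilde X_1$. Each $\tilde X_\varepsilon$ contains $\mathrm{code}(v^\varepsilon,\gamma_\varepsilon)\cup C_\varepsilon$ for some word $v^\varepsilon$ of length $d$ and some $v^\varepsilon$-cube $C_\varepsilon$. Since $\tilde X_{1-\varepsilon}\in\mathsf F_{d,\gamma_\varepsilon}$, both codes lie in $\tilde X$.

By (2), $\tilde X$ belongs to none of the three corresponding upsets on $\Omega$. Hence $v^0=v0$ and $v^1=v1$ for a single word $v$, and $C_0\cap C_1$ is a $v$-cube. So $\tilde X$ lies in both $\mathsf Q_{d-1,\gamma_0}$ and $\mathsf Q_{d-1,\gamma_1}$. It follows that $X$ lies in both $\mathsf Q'_{d-1,\gamma_0}$ and $\mathsf Q'_{d-1,\gamma_1}$, which completes the induction.

*The root.* For the empty word we obtain $X\in\mathsf Q'_{0,\gamma}$ with $X\setminus P\subseteq\bigcap_{i\in I}x_i'^{-1}(a_i)$. Let $z$ be the indicator function of $M$, and let $Z=z'^{-1}(1)$. Then $Z$ is disjoint from $P$.

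The upset $\mathsf Q_{0,\gamma}$ consists of the sets that meet $M$, so $M\in\mathsf Q_{0,\gamma}^*$. By (S2) and (S1), $S\setminus Z\notin\mathsf Q'_{0,\gamma}$. Hence $X$ meets $Z$, and so $(a_i)_{i\in I}$ is a column of the vectors $x_i'$. As this tuple was arbitrary, $|S|\ge q^k$. ∎

### 4.4. From systems to structures

Let $\mathcal O$ be the structure on $\{0,1\}$ with the single relation $\{(1,0,0),(0,1,0),(0,0,1)\}$.

**Proposition 4.7.** *Let $\mathcal A=\mathcal K_q$ with $q\ge3$, or let $\mathcal A=\mathcal O$ and $q=2$. Suppose we are given a $q$-system on $\Omega$ with $l$ generators and $N\geq1$ tests, each of size at most $c$. Then some power $\mathcal A^\Lambda$, with $\Lambda\supseteq\Omega$, has an image $\mathcal B$ with at most $l+O_{q,c}(N)$ elements such that $\mathcal A^s\twoheadrightarrow\mathcal B$ implies the existence of a shadow on a set of size at most $s$. If $\mathcal A=\mathcal K_q$, then $\mathcal B$ is a graph.*

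Recording all the tests in each colour would take too many colours. Instead, each vector will point to one test, and its colour will record only that test.

List the tests as $\Theta_1,\dots,\Theta_L$, where $L=3N$ and each test appears three times in succession. Put $\Lambda=\Omega\sqcup\{\xi_0,\dots,\xi_L\}$ and $D_j=\{\xi_0,\dots,\xi_j\}$. The *pointer* of $w\in A^\Lambda$ is the least $j$ such that $w$ is not constant on $D_j$, if there is such a $j$. The colour of $w$ records:

- the value $w(\xi_0)$ and the sets $w(\Lambda)$ and $w(\Omega)$;
- if $w$ has a pointer $j$, the number $j$, the value $w(\xi_j)$, and, for each $a\in A$ and $\mathsf U\in\Theta_j$, whether $w^{-1}(a)\cap\Omega\in\mathsf U$.

In addition, extend each generator by the value $0$ on $D_L$, and give the extended vector a colour of its own. Let $\mathcal B$ be the image of this colouring. It has at most $l+q4^q(1+Lq2^{qc})$ elements. When $\mathcal A=\mathcal K_q$, it has no loop because $w(\xi_0)$ is visible.

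Each constant vector is alone in its colour class. For every $D\in\{\Omega,D_0,\dots,D_L\}$ and $a\in A$, the property of being constantly $a$ on $D$ is visible. Moreover:

**(3)** If the vectors of a colour class are not constantly $a$ on $D$, there is a value $b\ne a$ that all of them take on $D$.

Fix $g:\mathcal A^s\twoheadrightarrow\mathcal B$. In each of the two cases, our first task will be to find sets $D'\subseteq[s]$, one for each $D\in\{\Omega,D_0,\dots,D_L\}$, with the following property.

**(4)** The witnesses of $x$ are constantly $a$ on $D$ if and only if $x$ is constantly $a$ on $D'$.

We record the consequences of (4) that the two cases share.

**Lemma 4.8.** *If (4) holds, then $\emptyset\ne D_0'\subsetneq D_1'\subsetneq\dots\subsetneq D_L'$ and $\Omega'\cap D_L'=\emptyset$. The witnesses of $x$ have pointer $j$ exactly when $j$ is least such that $x$ is not constant on $D_j'$.*

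*Proof.* No $D'$ is empty, since a witness cannot be both constantly $0$ and constantly $1$ on $D$. Applying (4) to the vector that is $0$ on $D_j'$ and $1$ elsewhere gives $D_{j-1}'\subseteq D_j'$. The inclusion is strict, because some $x$ has a witness that is $0$ on $D_{j-1}$ and $1$ elsewhere. Likewise some $x$ has a witness that is $0$ on $D_L$ and $1$ on $\Omega$, which gives the disjointness. The last assertion is immediate from (4). ∎

Once (4) is known, we put $E_j=D_j'\setminus D_{j-1}'$ and build the shadow on $S=[s]\setminus D_L'$, a set that contains $\Omega'$. For each generator $x$, we choose a vector of $A^s$ whose witness is the extension of $x$. By (4) this vector is $0$ on $D_L'$, and we define $x'$ to be its restriction to $S$.

#### 4.4.1. Cliques

Let $\mathcal A=\mathcal K_q$. We begin by normalising $g$.

For each $a\in\mathbb Z_q$, choose $y_a$ whose witness is the constant vector $a$. For $a=0,\dots,q-1$ in turn, replace $y_a$ by a common neighbour of the other $q-1$ vectors. Such a neighbour exists because some value is free in every coordinate. For each $b\ne a$, the new $y_a$ has a witness adjacent to the constant vector $b$, and that witness omits $b$. The set of values is visible, so the witness of $y_a$ is still the constant vector $a$.

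At the end the $y_a$ are pairwise adjacent. After permuting the values in each coordinate of $\mathcal K_q^s$, we may assume that $y_a$ is itself the constant vector $a$. A vector that omits $b$ is adjacent to $y_b$, and so:

**(5)** The witnesses of $x$ take only values that $x$ takes.

We use the next lemma twice, with different choices of $\Gamma\subseteq\Lambda$ and $V\subseteq[s]$. Write vectors of $A^s$ as $(\alpha,w)$, where $w\in A^V$ and $\alpha\in A^{[s]\setminus V}$, and call $\alpha$ the *tag*. If $V=[s]$, there is just one tag, and it is adjacent to itself. For $a\ne b$ and $X\subseteq V$, let $[a,b]_X\in A^V$ be $a$ on $X$ and $b$ elsewhere.

**Lemma 4.9.** *Let $\mathsf U$ be an upset on $\Gamma$. Let $H$ be a set of tags that is connected under adjacency and in which every tag has a neighbour. Suppose that, for all $\alpha\in H$, $a\ne b$ and $X\subseteq V$, the witnesses $\tilde w$ of $(\alpha,[a,b]_X)$ take only the values $a$ and $b$ on $\Gamma$, and agree on whether $\tilde w^{-1}(a)\cap\Gamma\in\mathsf U$. Then the following hold.*

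(i) *The answer depends only on $X$, and the sets $X$ for which it is positive form an upset $\mathsf U'$ on $V$.*

(ii) *Let $\alpha$ be adjacent to a member of $H$, and let $w\in A^V$ be arbitrary. If every witness $\tilde w$ of $(\alpha,w)$ has $\tilde w^{-1}(a)\cap\Gamma\in\mathsf U$, then $w^{-1}(a)\in\mathsf U'$.*

*Proof.* Write $h^\alpha_{ab}(X)\in\{0,1\}$ for the answer. Let $\alpha,\beta\in H$ be adjacent, let $a,b,c$ be distinct, and let $X\subseteq Y$. The vectors $(\alpha,[a,b]_X)$ and $(\beta,[c,a]_Y)$ are adjacent, so they have adjacent witnesses. At each point of $\Gamma$ where the first witness is $a$, the second is $c$. Hence
$$h^\alpha_{ab}(X)\le h^\beta_{ca}(Y).$$
Six applications of this inequality with $X=Y$ lead back to $h^\alpha_{ab}(X)$. So $h^\alpha_{ab}=h^\beta_{ca}$, and this function is monotone.

The adjacency of $(\beta,[c,a]_X)$ and $(\alpha,[a,c]_X)$ similarly gives $h^\beta_{ca}=h^\alpha_{ac}$. Thus $h^\alpha_{ab}$ is independent of $b$, and we may call it $h^\alpha_a$. We have shown that $h^\alpha_a=h^\beta_c$ whenever $a\ne c$. Since $q\ge3$ and $H$ is connected, all these functions coincide. This proves (i).

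For (ii), let $X=w^{-1}(a)$, let $\beta\in H$ be adjacent to $\alpha$, and let $b\ne a$. Then $(\alpha,w)$ is adjacent to $(\beta,[b,a]_X)$. In a pair of adjacent witnesses, the second is $b$ at each point of $\Gamma$ where the first is $a$. So $h^\beta_{ba}(X)=1$. ∎

*Proof of Proposition 4.7 for cliques.* We first establish (4). Given $D$, apply Lemma 4.9 with $V=[s]$ and $\Gamma=\Lambda$ to the upset $\mathsf M_D$ of sets that meet $D$. The hypotheses hold by (5), and because a vector with values in $\{a,b\}$ omits $a$ on $D$ exactly when it is constantly $b$ there. The resulting upset $\mathsf M'_D$ has two properties.

- If all witnesses of $x$ take the value $b$ on $D$, then $x^{-1}(b)\in\mathsf M'_D$. This is Lemma 4.9(ii).
- If the witnesses of $x$ are constantly $a$ on $D$, then $X=[s]\setminus x^{-1}(a)$ is not in $\mathsf M'_D$. Indeed, $[a,b]_X$ is adjacent to $x$, so it has a witness that omits $a$ on $D$.

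The second property, applied to a constant vector, gives $\emptyset\notin\mathsf M'_D$. Now let $X$ and $Y$ be disjoint sets outside $\mathsf M'_D$, and let $x$ be $1$ on $X$, $2$ on $Y$, and $0$ elsewhere. By (3) and the first property, the witnesses of $x$ are constantly $0$ on $D$. By the second property, $X\cup Y\notin\mathsf M'_D$.

It follows that $\mathsf M'_D$ consists of the sets that meet a certain $D'\subseteq[s]$. The two properties, together with (3), now give (4). Since the set of values on $\Omega$ is visible, the first property also gives:

**(6)** The witnesses of $x$ take on $\Omega$ only values that $x$ takes on $\Omega'$.

Next take $V=S$ and $\Gamma=\Omega$, so that tags are vectors on $D'_L$. Let $\alpha_{j,a,b}$ be the tag that is $b$ on $E_j$ and $a$ elsewhere. By Lemma 4.8, the witnesses of $(\alpha_{j,a,b},w)$ have pointer $j$, for every $w\in A^S$.

For an upset $\mathsf U$ of the system, let $H$ consist of the tags $\alpha_{j,0,1}$, $\alpha_{j,1,0}$ and $\alpha_{j,2,1}$ for all $j$ with $\mathsf U\in\Theta_j$. For fixed $j$, these three tags form a path in the order listed. For $j\ne j'$, the tag $\alpha_{j,0,1}$ is adjacent to $\alpha_{j',2,1}$. So $H$ is connected. The other hypotheses of Lemma 4.9 hold by (6) and the definition of the colouring, and the lemma supplies an upset $\mathsf U'$ on $S$.

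For (S1), take a witness of $(\alpha_{j,0,1},[0,1]_X)$, where $\mathsf U\in\Theta_j$. Its level sets for $0$ and $1$ partition $\Omega$. As $[0,1]_X=[1,0]_{S\setminus X}$, we get $X\in(\mathsf U^*)'\iff S\setminus X\notin\mathsf U'$.

For (S2), apply Lemma 4.9(ii). The constant tag $0$ is adjacent to $\alpha_{j,2,1}$, and an extended generator is alone in its colour class.

For (S3) with the test $\Theta_j$, let $w\in A^S$ equal $a$ on $W_a$. Take a witness $\tilde w$ of $(\alpha_{j,0,1},w)$ and put $\tilde W_a=\tilde w^{-1}(a)\cap\Omega$. By (6), these three sets partition $\Omega$, and $\tilde W_a$ is empty if $W_a$ is. For $\mathsf U\in\Theta_j$, the colour of $\tilde w$ records whether $\tilde W_a\in\mathsf U$, so Lemma 4.9(ii) gives the required implication. ∎

#### 4.4.2. The Boolean case

*Proof of Proposition 4.7 for $\mathcal O$.* Identify each vector with the set on which it equals $1$. The relation of a power of $\mathcal O$ then consists of the ordered partitions of its coordinates into three parts.

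Choose $Y$ whose witness is $\Lambda$. The partition $(Y,[s]\setminus Y,\emptyset)$ shows that the witness of $\emptyset$ is $\emptyset$.

Call $X$ *$D$-null* if its witnesses are disjoint from $D$. The partition $(X,[s]\setminus X,\emptyset)$ shows that $X$ is $D$-null exactly when the witnesses of its complement contain $D$. For disjoint $X$ and $Y$, the partition $(X,Y,[s]\setminus(X\cup Y))$ then shows that $X\cup Y$ is $D$-null exactly when both $X$ and $Y$ are. So the $D$-null sets are the sets disjoint from some $D'$, and (4) follows.

For $X\subseteq S$, the witnesses of $E_j\cup X$ have pointer $j$. For $\mathsf U\in\Theta_j$ we can therefore define
$$\mathsf U'_j=\{X\subseteq S:\text{the witnesses of }E_j\cup X\text{ meet }\Omega\text{ in a member of }\mathsf U\}.$$

Let $\alpha\subseteq D'_L\setminus E_j$, and consider the partition
$$\bigl(\alpha\cup X,\ \ E_j\cup(S\setminus X),\ \ D_L'\setminus(\alpha\cup E_j)\bigr).$$
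Its third part is $\Omega$-null. Hence $\alpha\cup X$ has a witness $\tilde X$ such that, for all $\mathsf U\in\Theta_j$,
$$\tilde X\cap\Omega\in\mathsf U\iff S\setminus X\notin(\mathsf U^*)'_j.\tag{7}$$

Take $\alpha=E_{j'}$, where $j'\ne j$ and $\mathsf U\in\Theta_{j'}$. Then (7) says that $\mathsf U'_{j'}=((\mathsf U^*)'_j)^*$. Each upset occurs at three or more positions, so $\mathsf U'_j$ is independent of $j$. Call it $\mathsf U'$. Then (S1) holds, and the right-hand side of (7) simply says that $X\in\mathsf U'$.

Taking $\alpha=\emptyset$ in (7) gives $x^{-1}(1)\in\mathsf U\iff x'^{-1}(1)\in\mathsf U'$ for each generator $x$. With (S1), this gives (S2) for both values.

For (S3), choose $j$ such that $\Theta_j=\Theta_{j+1}$ is the given test, and put $\alpha=D'_L\setminus(E_j\cup E_{j+1})$. The witnesses of the three parts of
$$(E_j\cup W_0,\ \ E_{j+1}\cup W_1,\ \ \alpha\cup W_2)$$
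have pointers $j$, $j+1$ and $j$. Take a partition of $\Lambda$ into such witnesses, and intersect it with $\Omega$ to obtain the sets $\tilde W_a$. For every $\mathsf U$ in the test, $\tilde W_a\in\mathsf U\iff W_a\in\mathsf U'$. This holds by definition for $a=0,1$, and by (7) and visibility for $a=2$. If $W_a=\emptyset$, the corresponding part is $\Omega$-null, so $\tilde W_a=\emptyset$.

It remains to check that $\mathsf U'$ is an upset. Let $X\in\mathsf U'$ and $X\subseteq Y\subseteq S$, and apply the previous paragraph to $(X,Y\setminus X,S\setminus Y)$. Then $\tilde W_0\in\mathsf U$, so $\tilde W_2\notin\mathsf U^*$. Therefore $S\setminus Y\notin(\mathsf U^*)'$, and $Y\in\mathsf U'$ by (S1). ∎

### 4.5. Proofs of the theorems

*Proof of Theorem 4.1(ii).* We treat $\mathcal A=\mathcal K_q$ and $\mathcal A=\mathcal O$ together, with $q=|A|$. By Propositions 4.6 and 4.7, there is a constant $C\geq1$, depending only on $q$, with the following property. For every $k\geq 2$, some power $\mathcal A^\Lambda$ with $|\Lambda|\ge q^k$ has an image $\mathcal B$ such that
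$$|B|\le k+C\log k\qquad\text{and}\qquad e(\mathcal A,\mathcal B)\ge q^k.$$

Given a large $m$, take $k=m-\lceil C\log m\rceil$. Then $|B|\le m\le|A^\Lambda|$, so we can split colour classes until there are exactly $m$ of them. The new image maps homomorphically onto the old one. Its exponent is therefore still at least $q^k$, and it is still a graph when $\mathcal A=\mathcal K_q$. Containment of the QCSPs follows from Theorem 2.1. ∎

*Proof of Theorem 4.2.* Suppose first that all symbols are unary. The majority operation that returns its first argument on triples of distinct elements preserves every unary relation. If instead $n=2$ and all arities are at most two, the Boolean majority operation preserves every relation. In both cases Lemma 4.3 gives $\rho_\sigma(n,m)=O(\log m)$. Structures with empty relations give $\rho_\sigma(n,m)\ge\log_nm$.

In the remaining cases, either $n\ge3$ and some symbol has arity at least two, or $n=2$ and some symbol has arity at least three. The lower bound follows from the preceding proof, applied to $\mathcal K_n$ or $\mathcal O$ and padded as in the proof of Theorem 3.1. The upper bound is Lemma 3.2. ∎

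## 5. Final Remarks

**Small arities.** Theorem 3.1 is exact for all sizes. For signatures outside its scope we have only the asymptotic result of Theorem 4.2, whose constants depend on $|A|$. In particular, we have not determined the exponent for graphs or digraphs when $|B|$ is fixed and $|A|$ grows. Nor do we know whether a single 4-ary relation can attain $|A|^{|B|-1}$ for all sizes.

**Fixed templates.** Zhuk [11] proved that the least size of a generating set for the $m$th power of a finite algebra is either polynomially bounded or exponential in $m$. If the polymorphism algebra of $\mathcal A$ is of the first kind, Lemma 4.3 bounds $e(\mathcal A,\mathcal B)$ by a polynomial in $|B|$. For $\mathcal A_n$, $\mathcal K_n$ with $n\ge3$, and $\mathcal O$, we have shown that the exponent can be exponential. We do not know whether this happens for every finite-signature template of the second kind.

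**The decision procedure.** The algorithm of [6] constructs a power of $\mathcal A$ and guesses a surjection onto $\mathcal B$. Theorem 4.1 shows that this power must have doubly exponential size in the worst case, even when $\mathcal A$ is the triangle and $\mathcal B$ is a graph. This is an unconditional limit on that method, and does not by itself give a complexity lower bound for the containment problem.
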